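\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Dih}{\mathrm{Dih}_{16}}
\newcommand{\I}{\mathrm{I}}

\title[Graphs and group bases]{Graphs and the group bases of modular group algebras in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the modular isomorphism problem completely for a family of
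$2$-groups of class $3$ in which it fails on a large scale. A member of the
family is given by a list of pairs in an elementary abelian group $U$. We
prove that its algebra over $\F_2$ records exactly the linear spans of these
pairs in $\F_2U$, and that every group with the same algebra belongs to the
family. It follows that every positive integer is the exact number of groups
sharing some modular group algebra, that this number can exceed
$\frac12|G|^{1/17}$ for arbitrarily large $G$, and that for each $m\ge3$ the
groups sharing a suitable algebra are classified by the graphs on $m$
vertices. We also show that the algebra determines neither the derived
subgroup nor the central quotient.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

How many groups can have the same group algebra? For a finite $p$-group $G$,
let $N(G)$ be the number of isomorphism classes of groups $H$ with
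$\F_pH\cong\F_pG$, that is, of \emph{group bases} of $\F_pG$. The
\emph{modular isomorphism problem} asks whether $N(G)$ is always $1$.

Many positive cases are collected in the surveys \cite{San85,Mar22}. For odd
$p$, Tuzzolo recently showed that the unipotent automorphisms of $\F_pG$ act
on the relation module as group automorphisms when $G$ has exponent $p$ and
class at most $p-2$ \cite{Tuz26a}, and that $N(G)=1$ for all groups of
exponent $p$ and class less than $p$ \cite{Tuz26b}. For $p=2$ the answer is
negative. Garc\'ia-Lucas, Margolis and del R\'io \cite{GLMdR22} found pairs
of $2$-generated groups with isomorphic algebras, the smallest of order
$2^9$, and their construction was extended by Margolis and Sakurai
\cite{MS25} and by Bagi\'nski and Zabielski \cite{BZ25}.

Once the answer is negative, the question becomes what the algebra forgets.
Direct products of the known pairs show that $N(G)$ is unbounded, but they
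give only lower bounds. To find $N(G)$ one must control an arbitrary group
basis, about which nothing is assumed. We do this for a family with any
number of generators, large enough to encode all finite graphs. As far as we
know, these are the first algebras with more than two group bases, up to
isomorphism, for which the complete list is determined. All our results
concern $p=2$. We do not settle the problem for odd primes or for groups of
class $2$.

\subsection*{The main theorem}
Our groups are central products of quotients of the group
\[
B=\bigl\langle x,y\ \big|\ [x^2,y]=[x,y^2]=[x,y]^4=x^{16}=y^{16}=1\bigr\rangle
\]
of order $2^{10}$. A \emph{configuration of $n$ pairs}, $n\ge1$, is a list
$c=(U;a_1,b_1,\dots,a_n,b_n)$, where $U$ is an elementary abelian $2$-group
generated by the elements $a_i,b_i$. These need not be distinct or
nontrivial. Writing $x_i,y_i$ for the generators of the $i$-th factor of
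$B^n$, put
\[
G(c)=B^n\big/\ker\Bigl(\langle x_i^8,y_i^8:1\le i\le n\rangle\to U,\quad
x_i^8\mapsto a_i,\ \ y_i^8\mapsto b_i\Bigr).
\]
Finally, let $P_i$ be the $\F_2$-linear span of $a_i-1$ and $b_i-1$ in the
group algebra $\F_2U$. The data of a second configuration $c^*$ are marked
with a star.

\begin{introthm}\label{thmA}
Let $c$ and $c^*$ be configurations of $n$ pairs.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Every group $H$ with $\F_2H\cong\F_2G(c)$ is isomorphic to the group
of some configuration of $n$ pairs.
\item $G(c)\cong G(c^*)$ if and only if, after renumbering the pairs, some
group isomorphism $U\to U^*$ carries $\{a_i,b_i\}$ to $\{a_i^*,b_i^*\}$ for
all $i$.
\item $\F_2G(c)\cong\F_2G(c^*)$ if and only if, after renumbering the pairs,
some algebra isomorphism $\F_2U\to\F_2U^*$ carries $P_i$ to $P_i^*$ for all
$i$.
\end{enumerate}
\end{introthm}

The isomorphisms in (3) come from the substitution $y\mapsto x+y+1$. This
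idea is not ours: it is a form of the isomorphism behind the known
counterexamples \cite{GLMdR22,MS25,BZ25}. What is new is that it accounts
for everything, and this takes two arguments. The first recovers $P_i$ from
the eighth powers of certain elements with central square
(Lemma~\ref{lem:span}). The second shows that an arbitrary group basis is a
product of $n$ subgroups commuting up to central errors. Any error that
cannot be removed by changing generators would lower the number of conjugacy
classes, which the algebra determines (Lemma~\ref{lem:count}).

\subsection*{Consequences}
The pairs $(u,u)$ and $(u,1)$ have the same span. If pairs are drawn as the
edges of a graph, the algebra therefore confuses a loop with an edge that
has only one end, and we show that it confuses nothing else
(Theorem~\ref{thm:graphs}).

\begin{introthm}\label{thmB}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
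\item \textup{(every number occurs)} For each $n\ge1$ there is a group $G$
of order $2^{8n+1}$ with $N(G)=n+1$.
\item \textup{(growth)} For each $m\ge2$ there is a group $G$ of order
$2^{17m-8}$ with
\[
N(G)=2^{m-1}+2^{\lceil m/2\rceil-1}>\tfrac12|G|^{1/17}.
\]
\item \textup{(all graphs)} For each $m\ge3$ there is a modular group
algebra whose group bases $G_X$ correspond bijectively, up to isomorphism,
to the simple graphs $X$ on $m$ vertices. The group $\Aut(G_X)$ maps onto
$\Aut(X)$, and the kernel is a $2$-group.
\item \textup{(characteristic sections)} For each $m\ge2$ there are finite
$2$-groups $G,H$ with $\F_2G\cong\F_2H$ such that $G/Z(G)\not\cong H/Z(H)$
and $\gamma_i(G)\not\cong\gamma_i(H)$ for $2\le i\le m+1$.
\end{enumerate}
All the group bases in \textup{(a)--(c)} are directly indecomposable, of
class $3$ and exponent $16$.
\end{introthm}

The case $n=1$ of (a) is the smallest pair of \cite{GLMdR22}. By (c), for
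$m\ge6$ the automorphism group of one group basis is a $2$-group while that
of another maps onto $S_m$. Part (d) is a short wreath product argument that
needs only the pair of order $2^9$. It answers negatively the question, noted
in \cite{MSt22}, whether corresponding terms of the lower central series of
two group bases are isomorphic. It also shows that the algebra does not
determine the isoclinism class.

\subsection*{Conventions}
From now on $K=\F_2$ and groups are finite $2$-groups. The augmentation
ideal is $\I=\I(KG)$, the Jennings series is $D_m(G)=G\cap(1+\I^m)$, and
$L(G)=\bigoplus_mL_m(G)$, with $L_m=D_m/D_{m+1}$, is the associated
restricted Lie algebra. We use $[g,h]=g^{-1}h^{-1}gh$ and
$\mho_j(G)=\langle g^{2^j}:g\in G\rangle$. The dihedral group of order $16$
is $\Dih=\langle s,t\mid s^2=t^2=(st)^8=1\rangle$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Classical invariants}
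Recall Jennings' formula $D_m(G)=\prod_{i2^j\ge m}\mho_j(\gamma_i(G))$
\cite{Jen41}. The following facts are well known, see \cite{San85,Mar22}.

\begin{lemma}\label{lem:inv}
Let $\Theta:KG\to KH$ be an algebra isomorphism.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\Theta$ induces an isomorphism $L(G)\to L(H)$ of graded restricted
Lie algebras, given in degree one by its action on $\I/\I^2$.
\item $G$ and $H$ have the same order and the same number of conjugacy
classes. Moreover $|G'|=|H'|$, $|Z(G)|=|Z(H)|$ and $|Z(G)G'|=|Z(H)H'|$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The ideal $\I$ is the radical, and by \cite{Qui68} the restricted Lie
subalgebra of $\bigoplus_m\I^m/\I^{m+1}$ generated by $\I/\I^2$ is $L(G)$.

(2) The class sums are a basis of $Z(KG)$, and the largest commutative
quotient of $KG$ is $K[G/G']$. Noncentral classes have even length, so their
sums span the intersection of $Z(KG)$ with the span of the elements $ab-ba$.
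This intersection thus has codimension $|Z(G)|$ in $Z(KG)$, and the image of
$Z(KG)$ in $K[G/G']$ has dimension $|Z(G)G':G'|$.
\end{proof}

\subsection{The group $B$}\label{subsec:B}
Put $z=[x,y]$. The relations $[x^2,y]=[x,y^2]=1$ say that $x$ and $y$ invert
$z$, so $B'=\langle z\rangle$. Clearly $B/B'\cong C_{16}\times C_{16}$. The
map $x\mapsto s$, $y\mapsto t$ onto $\Dih$ has kernel
$\langle x^2,y^2\rangle$ and sends $z$ to $(st)^2$. Hence $z$ has order $4$,
$|B|=2^{10}$, and
\[
\Phi(B)=\langle x^2\rangle\times\langle y^2\rangle\times\langle z\rangle,
\qquad Z(B)=\langle x^2,y^2,z^2\rangle,\qquad
C_B(B')=\langle xy\rangle\Phi(B).
\]
The square of $x^iy^jz^l$ lies in $x^{2i}y^{2j}\langle z\rangle$, and
therefore
\begin{equation}\label{eq:eighth}
(x^iy^jz^l)^8=x^{8i}y^{8j}.
\end{equation}

\subsection{The group of a configuration}\label{subsec:G}
Let $G=G(c)$. We keep the names $x_i,y_i$ and $z_i=[x_i,y_i]$ in $G$, and
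identify $U$ with $\langle x_i^8,y_i^8:1\le i\le n\rangle$. The kernel of
$B^n\to G$ is central and meets $(B^n)'$ trivially. Consequently
\[
|G|=2^{8n}|U|,\qquad G'=\langle z_1,\dots,z_n\rangle\cong C_4^{\,n},\qquad
U\cap G'=1,
\]
and $Z(G)$ is the image of $Z(B)^n$. In particular
\begin{equation}\label{eq:centre}
\Phi(G)=Z(G)G',\qquad |\Phi(G):Z(G)|=2^n .
\end{equation}
The group $\Phi(G)$ is abelian, $\gamma_3(G)=\mho_1(G')$ is central, and
Jennings' formula gives
\[
D_2=\Phi(G),\qquad D_3=D_4=\langle x_i^4,y_i^4,z_i^2:1\le i\le n\rangle,
\qquad D_5=D_8=U,\qquad D_9=1.
\]
Put $V=L_1=G/\Phi(G)$ and let $V_i$ be the plane spanned by $x_i$ and $y_i$.
We shall use these properties of $L(G)$:
\begin{enumerate}[label=\textup{(L\arabic*)}]
\item $V=\bigoplus_iV_i$, with $[V_i,V_j]=0$ for $i\ne j$ and
$[V_i,V_i]=K\zeta_i$, where $\zeta_i$ is the class of $z_i$;
\item the $\zeta_i$ are independent in $L_2$, and their squares are
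independent in $L_4$;
\item $L_3=0$, $[L_2,L_2]=0$, $|L_8|=|U|$, and $L_m=0$ for $m>8$.
\end{enumerate}
For $v\in V$, the dimension of $[v,V]$ is the number of nonzero components
of $v$; we call it the \emph{rank} of $v$. The $V_i$ are the maximal
subspaces consisting of vectors of rank at most one. So any isomorphism
between the groups of two configurations, or between their algebras, matches
up the planes $V_i$.

\section{Eighth powers and the dictionary}\label{sec:dict}

\subsection{Linear substitutions}

\begin{lemma}\label{lem:GL}
Put $X=x-1$ and $Y=y-1$. Every invertible linear substitution of $X$ and $Y$
extends to an automorphism of $KB$, which acts on $X^8$ and $Y^8$ by the
same substitution.
\end{lemma}
\begin{proof}
Consider a $K$-algebra generated by units $x,y$ with central squares, and
put $T=xy+yx=XY+YX$. Then $Tx+xT=yx^2+x^2y=0$, and likewise for $y$, so $T$
is central. The elements $xy$ and $yx$ commute, both products being
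$x^2y^2$. Hence $T^4=(xy)^4+(yx)^4$, which vanishes if and only if
$[x,y]^4=1$. It follows that $KB$ is presented on $X,Y$ by the relations
\[
X^2\text{ and }Y^2\text{ are central},\qquad T^4=X^{16}=Y^{16}=0 .
\]
In $KB$ the element $(X+Y)^2=X^2+Y^2+T$ is central, and
\[
(X+Y)^8=X^8+Y^8+T^4=X^8+Y^8 .
\]
So the involutions $(X,Y)\mapsto(X,X+Y)$ and $(X,Y)\mapsto(Y,X)$, both of
which fix $T$, preserve the relations and act on eighth powers as stated.
They generate $GL_2(K)$.
\end{proof}

\subsection{Recovering the spans}
Let $G=G(c)$ and $A=KG$. Let $J=A\,\I(KG')$ be the ideal generated by all
$ab-ba$, and write $a\mapsto\bar a$ for the map onto $\bar A=A/J=K[G/G']$.
By \eqref{eq:eighth}, the eighth powers in $\bar A$ form the subalgebra
$KU$. For $a\in A$, let $M(a)$ be the left $\bar A$-submodule of $J/J^2$
generated by the classes of $ab-ba$, $b\in A$. Identifying $\I/\I^2$ with
$V$, put
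\[
\mathcal S_i=\bigl\{a\in\I\ :\ a+\I^2\in V_i\setminus\{0\},\ \
a^2\in Z(A),\ \ M(a)\text{ is cyclic}\bigr\}.
\]

\begin{lemma}\label{lem:span}
$P_i$ is the linear span of $\{\bar a^{\,8}:a\in\mathcal S_i\}$.
\end{lemma}
\begin{proof}
Since $A$ is free over $KG'$, the module
$J/J^2\cong\bar A\otimes_K G'/\Phi(G')$ is free on the classes of the
$z_j-1$. Let $\omega_j$ be the nonzero alternating form on $V_j$, pulled
back to $V$ along the projection; in the same way we regard $\check
V_j=\operatorname{Hom}(V_j,K)$ as a space of linear forms on $V$. For
$g,h\in G$,
\[
gh-hg=hg([g,h]-1)\equiv hg\sum_j\omega_j(g,h)(z_j-1)\pmod{J^2}.
\]
For a linear form $\lambda$ on $V$, let $\partial_\lambda$ be the linear map
$\bar g\mapsto\lambda(g)\bar g$ on $\bar A$. The class of $ah-ha$ is then
$\bar h\sum_j\partial_{\omega_j(\cdot,h)}(\bar a)(z_j-1)$. Taking in
particular $h=x_j$ and $h=y_j$, we obtain
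\[
M(a)=\bigoplus_j\mathfrak b_j\cdot(z_j-1),\qquad
\mathfrak b_j=\sum_{\lambda\in\check V_j}\bar A\,\partial_\lambda(\bar a).
\]
This shows that $x_i-1$ and $y_i-1$ lie in $\mathcal S_i$, and their eighth
powers span $P_i$.

Conversely let $a\in\mathcal S_i$. The augmentation of
$\partial_\lambda(\bar a)$ is $\lambda(a+\I^2)$, so $\mathfrak b_i=\bar A$.
A nonzero cyclic module over a local ring is indecomposable, so
$\mathfrak b_j=0$ for $j\ne i$. Thus $\bar a$ is supported on the preimage
of $V_i$. For $v\in V$, let $\alpha_v$ be the sum of the coefficients of $a$
over the coset $v$. Then $\alpha_v=0$ for $v\notin V_i$, and
$\sum_v\alpha_v=0$. By \eqref{eq:eighth},
\[
\bar a^{\,8}=\alpha_{x_i}(a_i-1)+\alpha_{y_i}(b_i-1)
+\alpha_{x_iy_i}(a_ib_i-1).
\]
It remains to prove that $\alpha_{x_iy_i}=0$.

Map $G$ onto $\Dih$ by $x_i\mapsto s$, $y_i\mapsto t$, sending the other
generators to $1$. Put $r=st$ and write the image of $a$ as $f+f's$, with
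$f,f'\in K\langle r\rangle$ and $f=\sum_{l=0}^7f_lr^l$. Then
$\alpha_{x_iy_i}=f_1+f_3+f_5+f_7$. The element $(f+f's)^2$ is central, so
its component $f^2+f'(f')^s$ in $K\langle r\rangle$ commutes with $s$. As
$f'(f')^s$ commutes with $s$, so does $f^2=\sum_lf_lr^{2l}$. Comparing the
coefficients of $r^2$ and $r^{-2}$ gives $f_1+f_5=f_3+f_7$, as required.
\end{proof}

\subsection{The dictionary}

\begin{proof}[Proof of Theorem~\ref{thmA}\textup{(2)} and \textup{(3)}]
(2) An isomorphism $G(c)\to G(c^*)$ matches up the planes $V_i$. It also
preserves the centralizer of the derived subgroup, whose image in $V$ meets
$V_i$ in the line spanned by $x_iy_i$. So it matches up the sets
$\{x_i,y_i\}\subset V_i$, and by \eqref{eq:eighth} their eighth powers
$\{a_i,b_i\}$. The converse holds because $B$ has an automorphism exchanging
$x$ and $y$.

(3) An isomorphism $KG(c)\to KG(c^*)$ matches up the planes $V_i$, and hence
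the sets $\mathcal S_i$. The induced isomorphism of largest commutative
quotients restricts to an isomorphism $KU\to KU^*$ of their subalgebras of
eighth powers. By Lemma~\ref{lem:span} this matches up the $P_i$.

Conversely, let $\theta:KU\to KU^*$ be an isomorphism with
$\theta(P_i)=P_i^*$. Put $X_i=x_i-1$ and $Y_i=y_i-1$ in
$K[B^n]=(KB)^{\otimes n}$, and let $R$ be the central subalgebra generated
by the $X_i^8$ and $Y_i^8$. The configurations define surjections
$\rho:R\to KU$ and $\rho^*:R\to KU^*$, and
\[
KG(c)=K[B^n]/(\ker\rho),\qquad KG(c^*)=K[B^n]/(\ker\rho^*).
\]
Both $\theta\rho$ and $\rho^*$ map the plane $KX_i^8+KY_i^8$ onto $P_i^*$,
so their restrictions to it differ by an invertible linear map of the plane.
Applying Lemma~\ref{lem:GL} in each tensor factor, we find an automorphism
$\alpha$ of $K[B^n]$ with $\alpha(R)=R$ and $\rho^*\alpha=\theta\rho$ on
$R$. It carries $\ker\rho$ to $\ker\rho^*$.
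\end{proof}

\section{Commuting pairs and the main theorem}\label{sec:rigid}

Throughout this section $G=G(c)$, and $H$ is an arbitrary group with
$KH\cong KG$. We identify $L(H)$ with $L(G)$ by Lemma~\ref{lem:inv}. Put
$Z=Z(H)$, $\Phi=\Phi(H)$ and $E=H'\cap D_3(H)$, and let $\widetilde V_i$ be
the preimage of $V_i$ in $H$. The letters $x_i,y_i,z_i$ now denote elements
of $H$. To begin with, $z_i$ is the commutator of two elements of
$\widetilde V_i$ that map to a basis of $V_i$; another choice changes it by
a factor in $E$.

\subsection{The factors of a group basis}

\begin{lemma}\label{lem:factors}\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $E$ is central and elementary abelian with basis $z_1^2,\dots,z_n^2$,
and $\Phi$ is abelian.
\item $Z\le\Phi$, and $\Phi/Z$ is elementary abelian with basis
$z_1Z,\dots,z_nZ$.
\item For $i\ne j$ we have $[\widetilde V_i,\widetilde V_j]\le E$, and
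$\widetilde V_j$ centralizes $z_i$.
\item There is a nonzero linear form $\chi_i$ on $V_i$ such that
$g\in\widetilde V_i$ centralizes $z_i$ if $\chi_i(g)=0$, while $g$ inverts
$z_i$ and $g^2\in Z$ if $\chi_i(g)=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Since $L_3=0$ we have $E=H'\cap D_4(H)$. By (L2), both $|H':E|$ and
$|E:H'\cap D_5(H)|$ are at least $2^n$. As $|H'|=|G'|=4^n$, both equal
$2^n$, and $H'\cap D_5(H)=1$. Thus $E$ embeds in $L_4$, with the $z_i^2$ as
a basis. Finally $[E,H]$ and $[\Phi,\Phi]$ lie in $H'\cap D_5(H)$, the
latter because $[L_2,L_2]=0$.

(2) Nonzero vectors of $V$ have positive rank, so $Z\le\Phi$. By
Lemma~\ref{lem:inv} and \eqref{eq:centre}, $|ZH'|=|\Phi|$ and
$|\Phi:Z|=2^n$. Hence $\Phi/Z$ is a quotient of $H'/E$ of the same order,
and the $z_i$ give a basis of $H'/E$.

(3) The first claim is (L1). So conjugation by an element of
$\widetilde V_j$ multiplies each element of $\widetilde V_i$ by a central
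element of order at most $2$. It therefore fixes all commutators and all
squares of elements of $\widetilde V_i$.

(4) Let $g\in\widetilde V_i\setminus\Phi$ and write
$g^2\in Z\prod_lz_l^{q_l}$ with $q_l\in\{0,1\}$. Suppose that $q_j=1$ for
some $j\ne i$. The group $\widetilde V_j$ centralizes $g^2$ and every $z_l$
with $l\ne j$, so it centralizes $z_j$. Then $z_j$ is central by (3),
contrary to (2). Hence $g^2\in Z\cup z_iZ$.

If $g^2\in z_iZ$, then $g$ centralizes $z_i$. If $g^2\in Z$, choose
$h\in\widetilde V_i$ with $[g,h]\in z_iE$; the identity
$1=[g^2,h]=[g,h]^g[g,h]$ shows that $g$ inverts $z_i$. Since $\Phi$ is
abelian, the action on $\langle z_i\rangle\cong C_4$ defines a linear form
$\chi_i$ on $V_i$ with the stated properties. It is nonzero because $z_i$ is
not central.
\end{proof}

Choose $x_i,y_i\in\widetilde V_i$ lifting the two vectors on which $\chi_i$
takes the value $1$, and from now on take $z_i=[x_i,y_i]$. Put
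$H_i=\langle x_i,y_i\rangle Z$. Then
\[
H_i'=\langle z_i\rangle,\qquad H_i\cap\Phi=\langle z_i\rangle Z,\qquad
|H_i:Z|=8 .
\]
The groups $H_i/Z$ commute with one another and generate $H/Z$, which has
order $8^n$; so $H/Z$ is their direct product. For $i\ne j$,
Lemma~\ref{lem:factors}(3) shows that commutation $H_i\times H_j\to E$
induces a bilinear map
\[
\beta_{ij}:V_i\times V_j\to E,\qquad \beta_{ji}(w,v)=\beta_{ij}(v,w).
\]

\subsection{Counting commuting pairs}

\begin{lemma}\label{lem:count}
There are linear forms $\lambda_{ij}$ on $V_j$, for $i\ne j$, such that
\[
\beta_{ij}(v,w)=z_i^{\,2\chi_i(v)\lambda_{ij}(w)}\,
z_j^{\,2\chi_j(w)\lambda_{ji}(v)}\qquad(v\in V_i,\ w\in V_j).
\]
\end{lemma}
\begin{proof}
Choose $g_i,h_i\in H_i$ independently and uniformly at random, and put
$g=g_1\cdots g_n$ and $h=h_1\cdots h_n$. These are independent and uniform
modulo $Z$. So the probability that they commute is the number of conjugacy
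classes of $H$ divided by $|H|$.

We condition on the images $v=\sum v_i$ and $w=\sum w_i$ of $g$ and $h$ in
$V$. Commutators between different $H_i$ lie in $E$, and $H_i'$ centralizes
$H_j$ for $j\ne i$. Collecting terms in $gh$ and $hg$ therefore gives
\[
[g,h]=\beta(v,w)\prod_i[g_i,h_i],\qquad
\beta(v,w):=\prod_{i\ne j}\beta_{ij}(v_i,w_j).
\]
Call $(v,w)$ \emph{admissible} if $v_i$ and $w_i$ are linearly dependent for
every $i$. If $(v,w)$ is not admissible, then $[g,h]\notin E$, and $g$ and
$h$ do not commute.

Let $(v,w)$ be admissible, so that $[g_i,h_i]\in\langle z_i^2\rangle$ for
all $i$. Let $S=S(v,w)$ be the set of indices $i$ with $\chi_i(v_i)=1$ or
$\chi_i(w_i)=1$. For $i\notin S$, both $g_i$ and $h_i$ lie in the abelian
group $\langle x_iy_i,z_i\rangle Z$, so $[g_i,h_i]=1$. For $i\in S$, one of
them inverts $z_i$, and multiplying the other by $z_i$ changes $[g_i,h_i]$
by $z_i^2$. Hence $\prod_i[g_i,h_i]$ is uniformly distributed on
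$E_S=\langle z_i^2:i\in S\rangle$. The conditional probability that $g$ and
$h$ commute is thus $2^{-|S|}$ if $\beta(v,w)\in E_S$, and $0$ otherwise.
Consequently
\begin{equation}\label{eq:prob}
\operatorname{Prob}([g,h]=1)\ \le\ 16^{-n}\sum_{(v,w)\text{ admissible}}
2^{-|S(v,w)|},
\end{equation}
with equality if and only if $\beta(v,w)\in E_{S(v,w)}$ for every admissible
pair.

The right side of \eqref{eq:prob} depends only on $n$. The same computation
applies to $G$ with its standard generators, where all $\beta_{ij}$ are
trivial, so equality holds for $G$. By Lemma~\ref{lem:inv}(2) it holds for
$H$.

Now take $v\in V_i$ and $w\in V_j$ with $i\ne j$. This pair is admissible,
so $\beta_{ij}(v,w)\in\langle z_i^2,z_j^2\rangle$, and its
$z_i^2$-coordinate vanishes whenever $\chi_i(v)=0$. Being bilinear, that
coordinate equals $\chi_i(v)\lambda_{ij}(w)$ for some linear form
$\lambda_{ij}$. Exchanging $i$ and $j$ gives the other coordinate.
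\end{proof}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem~\ref{thmA}\textup{(1)}]
For $h\in\{x_j,y_j\}$ put
$\hat h=h\prod_{i\ne j}z_i^{\lambda_{ij}(h)}\in\widetilde V_j$, the
exponents being $0$ or $1$. Let $g\in\{x_i,y_i\}$ and $h\in\{x_j,y_j\}$ with
$i\ne j$. Commutation is bimultiplicative on
$\widetilde V_i\times\widetilde V_j$, since its values are central. By
Lemmas~\ref{lem:factors} and~\ref{lem:count},
\[
[\hat g,\hat h]=[g,h]\,[g,z_i]^{\lambda_{ij}(h)}\,[z_j,h]^{\lambda_{ji}(g)}
=\beta_{ij}(g,h)\,z_i^{2\lambda_{ij}(h)}z_j^{2\lambda_{ji}(g)}=1 .
\]
So the subgroups $\langle\hat x_i,\hat y_i\rangle$ commute with one another,
and they generate $H$ because they do so modulo $\Phi$. The squares of
$\hat x_i$ and $\hat y_i$ are central by Lemma~\ref{lem:factors}(4). Their
commutator lies in $z_iE$ and so has order $4$, and their sixteenth powers
lie in $D_{16}(H)=1$. We obtain a surjection $B^n\to H$.

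It maps $D_8(B^n)$, which is generated by the eighth powers of the
generators, onto $U^*:=D_8(H)$. Hence it factors through $G(c^*)$, where
$c^*=(U^*;\hat x_1^8,\hat y_1^8,\dots,\hat x_n^8,\hat y_n^8)$. By (L3),
$|U^*|=|U|$, so $|G(c^*)|=|G|=|H|$. Therefore $H\cong G(c^*)$.
\end{proof}

\begin{remark}[an upper bound]\label{rem:upper}
The configuration $c^*$ can be read off from $L(G)$ and the forms $\chi_i$:
its $i$-th pair consists of the eighth powers, in $L_8$, of the two vectors
of $V_i\setminus\ker\chi_i$. There are three choices for each $\chi_i$, so
$N(G(c))\le3^n\le|G(c)|^{1/5}$.
\end{remark}

\section{Examples}\label{sec:examples}

\subsection{Graphs with loops and legs}
By a \emph{graph} $\Delta$ we mean a nonempty finite multigraph with edges
of three kinds: ordinary edges, which join two distinct vertices, and
\emph{loops} and \emph{legs}, each attached to one vertex. Every vertex is
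required to lie on some edge. Let $U$ be the elementary abelian $2$-group
with the vertices as a basis. Assign the pair $(u,v)$ to an ordinary edge
joining $u$ and $v$, the pair $(u,u)$ to a loop at $u$, and the pair $(u,1)$
to a leg at $u$. The group $G(\Delta)$ of this configuration has class $3$
and exponent $16$. Write $\Delta^\circ$ for the graph obtained by turning
every leg into a loop.

\begin{theorem}\label{thm:graphs}
Let $\Delta$ be a graph.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $G(\Delta)\cong G(\Delta^*)$ if and only if $\Delta\cong\Delta^*$.
\item A group $H$ satisfies $KH\cong KG(\Delta)$ if and only if
$H\cong G(\Delta^*)$ for a graph $\Delta^*$ with
$(\Delta^*)^\circ\cong\Delta^\circ$.
\item If $\Delta$ is connected, then $G(\Delta)$ is directly indecomposable.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) This is Theorem~\ref{thmA}(2), since the vertices are the nontrivial
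elements occurring in the pairs.

(2) Let $e_i$ be the set of vertices on the $i$-th edge. Then $P_i$ has
basis $\{u-1:u\in e_i\}$, which does not distinguish a loop from a leg. So
the condition is sufficient, by Theorem~\ref{thmA}(3).

Conversely let $KH\cong KG(\Delta)$. By Theorem~\ref{thmA}, $H\cong G(c^*)$
and some isomorphism $KU\to KU^*$ carries each $P_i$ to $P_i^*$. In any
configuration, $\dim\sum_iP_i$ is the number of distinct nontrivial elements
occurring in the pairs. For $c^*$ this number is therefore
$\dim U=\dim U^*$. These elements generate $U^*$, so they form a basis of
it. No $P_i^*$ is zero, and hence $c^*$ is the configuration of a graph
$\Delta^*$. For every nonempty set $S$ of indices,
\[
\Bigl|\bigcap_{i\in S}e_i\Bigr|=\dim\bigcap_{i\in S}P_i
=\dim\bigcap_{i\in S}P_i^*=\Bigl|\bigcap_{i\in S}e_i^*\Bigr| .
\]
By inclusion and exclusion, the two graphs have equally many vertices lying
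on exactly the edges indexed by $S$. So some bijection of vertices carries
each $e_i$ to $e_i^*$, that is, $\Delta^\circ\cong(\Delta^*)^\circ$.

(3) A decomposition $G(\Delta)=G_1\times G_2$ gives $V=W_1\oplus W_2$, and
for $w_l\in W_l$ the rank of $w_1+w_2$ is the sum of the two ranks. Since
nonzero vectors have positive rank, each $V_i$ lies in $W_1\cup W_2$, hence
in one $W_l$. Taking eighth powers, we see that the vertices of the $i$-th
edge lie in $G_l$. By connectedness $l$ is the same for all edges, and the
other factor is trivial.
\end{proof}

\subsection{Exact numbers of group bases}
By Theorem~\ref{thm:graphs}, $N(G(\Delta))$ counts the ways of turning some
loops of $\Delta^\circ$ into legs, up to isomorphism. The next three
examples prove Theorem~\ref{thmB}(a)--(c). All the graphs in them are
connected.

\begin{example}[one vertex]
Let $\Delta$ have one vertex and $n$ loops. Then $|G(\Delta)|=2^{8n+1}$. The
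group bases are classified by the number of legs, so there are exactly $n+1$
of them.
\end{example}

\begin{example}[paths]
Let $\Delta$ be a path on $m\ge2$ vertices with a loop at each vertex. It
has $2m-1$ edges, so $|G(\Delta)|=2^{8(2m-1)+m}=2^{17m-8}$. The group bases
correspond to binary words of length $m$ up to reversal, and there are
$\frac12(2^m+2^{\lceil m/2\rceil})$ of these.
\end{example}

\begin{example}[all simple graphs]
Let $X$ be a simple graph on $\{1,\dots,m\}$, with $m\ge3$. Subdivide each
edge $\{i,j\}$ of the complete graph by a new vertex. Attach to that vertex
a loop if $\{i,j\}$ is an edge of $X$, and a leg otherwise. Call the result
$\Delta_X$, and put $G_X=G(\Delta_X)$. The original vertices are those with
no loop or leg, so $\Delta_X$ determines $X$ and has the same automorphism
group. The graph $\Delta_X^\circ$ does not depend on $X$, and every way of
turning its loops into legs gives some $\Delta_{X^*}$. Hence the $G_X$ are
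precisely the group bases of one algebra.

By the proof of Theorem~\ref{thmA}(2), restriction to $U$ defines a
surjection $\Aut(G_X)\to\Aut(X)$. No two edges of $\Delta_X$ have the same
set of vertices, so the kernel stabilizes each $V_i$ and fixes the vector
$x_iy_i$ in it. The kernel thus acts on $G_X/\Phi(G_X)$ as a $2$-group, and
is itself a $2$-group by Burnside's theorem.
\end{example}

\subsection{Wreath products}

\begin{proof}[Proof of Theorem~\ref{thmB}\textup{(d)}]
Let $Q=\langle x,y\rangle$ be the group of a single vertex $u$ with one loop
or with one leg. Put $z=[x,y]$ and $C=C_Q(z)=\langle xy\rangle\Phi(Q)$. By
\eqref{eq:eighth}, $C$ has exponent $8$ for the loop, whereas $(xy)^8=u$ for
the leg. Let $W$ be elementary abelian with basis $w_1,\dots,w_m$, and form
the regular wreath product $\Gamma=Q^W\rtimes W$. The algebra
$K\Gamma=(KQ)^{\otimes W}\rtimes W$ depends only on $KQ$, so it is the same
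in both cases. We identify $Q$ with the coordinate of $Q^W$ at $1$.

Let $2\le i\le m+1$ and $S=\gamma_i(\Gamma)\le Q^W$. For $g\in Q$, the
element $\tau(g)=[g,w_1,\dots,w_{i-1}]$ of $S$ has coordinates $g^{\pm1}$ on
$\langle w_1,\dots,w_{i-1}\rangle$ and $1$ elsewhere. As $S$ is normal, it
projects onto $Q$ in every coordinate. So $S'$ projects onto
$\langle z\rangle$ in every coordinate, and $C_S(S')=S\cap C^W$. For the
loop this group has exponent at most $8$. For the leg it contains
$\tau(xy)$, which has order $16$. Hence the two groups $\gamma_i(\Gamma)$
are not isomorphic.

Now take $i=2$. The centre $Z(\Gamma)$ consists of the constant functions
with values in $Z(Q)$. The commutator $[[x,w_1],[y,w_2]]$ generates
$\langle z\rangle$ in a single coordinate, so $S'=\langle z\rangle^W$. An
element of $S$ outside $C^W$ inverts one of these coordinates, and thus has
a noncentral commutator with $S'$. It follows that, in the derived subgroup
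of $\Gamma/Z(\Gamma)$, the centralizer of the second derived subgroup is the
image of $S\cap C^W$. For the loop it has exponent at most $8$. For the leg
it has an element of order $16$, because $\tau(xy)^8$ equals $u$ in exactly
two of the $2^m\ge4$ coordinates and so is not central. The central
quotients are therefore not isomorphic either.
\end{proof}

\section{Open problems}\label{sec:open}

\begin{problem}[growth]
Is $N(G)$ bounded by a fixed power of $|G|$ for all finite $2$-groups?
Theorem~\ref{thmB}(b) shows that the exponent cannot be less than $1/17$,
and by Remark~\ref{rem:upper} the exponent $1/5$ suffices for the groups
$G(c)$.
\end{problem}

\begin{problem}[numerical invariants]
Theorem~\ref{thmB}(d) changes the isomorphism types of the terms of the
lower central series. Can their orders, or the nilpotency class, differ
between two group bases?
\end{problem}

\begin{problem}[odd primes]
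Lemma~\ref{lem:GL} rests on the fact that $(X+Y)^2$ is central as soon as
$X^2$ and $Y^2$ are. The corresponding statement for $p$-th powers fails
when $p$ is odd. Is there a group $G$ of odd prime power order with
$N(G)>1$?
\end{problem}

\end{document}
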